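\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\vol{{\rm vol}}
\def\Psef{{\rm Psef}}
\def\conv{{\rm conv}}
\def\MV{{\rm MV}}
\let\epsilon\varepsilon
\let\phi\varphi
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Teissier's problem in arbitrary codimension]{Teissier's problem on inequalities of nef divisors in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boucksom, Favre and Jonsson, and Cutkosky over an arbitrary field, bound the largest $t$ for which $\alpha-t\beta$ is pseudoeffective in terms of the intersection numbers of two nef and big divisors $\alpha$ and $\beta$. We prove sharp bounds for the largest $t$ for which the cycle class $\alpha^p-t^p\beta^p$ is pseudoeffective, in every codimension $p$, over any field, and without assuming bigness. For $p=1$ they are the best possible answer to Teissier's problem. We also prove Siu's inequality for cycles with the optimal constant $\binom{d}{p}$, as conjectured by Dang.
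\end{abstract}

\maketitle

\section{Introduction}
Cutkosky proves in \cite{C1} that the Diskant inequality of Boucksom, Favre and Jonsson (Theorem F \cite{BFJ}) is valid on a complete $d$-dimensional variety $X$ over any field $k$. From it he derives (Theorem 6.11 \cite{C1}) bounds for the inradius and outradius
$$
r(\alpha;\beta)=\sup\{t\mid \alpha-t\beta\mbox{ is pseudoeffective}\},\qquad R(\alpha;\beta)=1/r(\beta;\alpha)
$$
of two nef and big classes in terms of the numbers $s_i=(\alpha^i\cdot\beta^{d-i})$. Such bounds had been requested by Teissier (Problem B \cite{T}). The essential one can be written as
\begin{equation}\label{eqOld}
r(\alpha;\beta)\ge \mu\Big(1-\Big(1-\frac{s_d}{\mu s_{d-1}}\Big)^{\frac1d}\Big),\qquad \mu=\Big(\frac{s_{d-1}}{s_0}\Big)^{\frac{1}{d-1}}.
\end{equation}

Our aim is to solve the same problem, with sharp bounds, for cycles of any codimension and for nef classes which need not be big. We define the inradius and outradius in codimension $p$ by
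$$
r_p(\alpha;\beta)=\sup\{t\ge0\mid \alpha^p-t^p\beta^p\mbox{ is a pseudoeffective cycle class}\}
$$
and $R_p(\alpha;\beta)=1/r_p(\beta;\alpha)$.

Diskant's inequality has been extended to big divisors in characteristic zero \cite{C2} and to nef b-divisors \cite{DF}. These results have the same form as (\ref{eqOld}) and concern codimension one. Equality in a single Khovanskii--Teissier inequality has been characterized in characteristic zero by Hu and Xiao \cite{HX} and by Hu \cite{Hu}.

In higher codimension, earlier work concerns the analog of Siu's inequality, which is the weak form $r\ge s_d/(ds_{d-1})$ of (\ref{eqOld}). Xiao \cite{X} and Popovici \cite{P} show on compact K\"ahler manifolds that $\alpha^p-\beta^p$ contains a positive current if $s_d>\binom dp s_{d-p}$. This does not produce algebraic cycles. Dang \cite{Da} obtains pseudoeffectivity with $(d-p+1)^p$ in place of $\binom dp$. He also treats basepoint free classes in place of $\beta^p$, and conjectures that $\binom dp$ is the correct constant. Jiang and Li \cite{JL} reach the constant $\binom dp$ after intersecting with $d-p$ nef divisors. By duality this settles the case of complete intersection curves. It does not suffice for $2\le p\le d-2$, since the dual of the pseudoeffective cone can then be larger than the cone spanned by products of nef divisors \cite{DELV}.

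The obstacle to extending \cite{BFJ} and \cite{C1} is that their proofs differentiate the volume along the ray $\alpha-t\beta$, and we have no comparable function along $\alpha^p-t\beta^p$. We construct cycles directly instead. To a flag ending in a complete intersection $Z$ of codimension $p$ we attach a convex set $\Sigma\subset\RR^p$, which is a projection of an Okounkov body \cite{LM}, \cite{KK}. In Section \ref{SecFlag} we show that $\alpha^p$ dominates $p!\,|\Sigma|\,[Z]$. For this we degenerate $X$ until one component is a family of toric varieties over $Z$. The construction is a relative form of Anderson's toric degenerations \cite{A}, and its role is like that of mass concentration in \cite{DP}. The volume $|\Sigma|$ is then estimated by separating the directions normal to $Z$ from those along $Z$, an idea taken from \cite{JL}.

In Section \ref{SecVolume} we deduce Dang's conjecture. Call a class of codimension $p$ {\it movable} if it lies in the closed convex cone generated by the classes $\pi_*(\beta_1\cdots\beta_{p+e})$, where $\pi:W\rightarrow X$ is a surjective morphism from a complete variety of dimension $d+e$ and the $\beta_j$ are nef on $W$. Products of nef divisors are movable, as are the basepoint free classes of \cite{Da}.

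\begin{Theorem}(Theorem \ref{Siu}) Let $X$ be a complete $d$-dimensional variety over a field, let $\alpha\in N^1(X)$ be nef, and let $z$ be a movable class of codimension $p$. Then
$$
\binom dp(\alpha^{d-p}\cdot z)\,\alpha^p-(\alpha^d)\,z
$$
is pseudoeffective. The constant $\binom dp$ is optimal.
\end{Theorem}

Section \ref{SecIneq} contains the main theorem. To allow classes that are not big, we fix nef classes $\alpha,\beta,H$ with $((\alpha+\beta+H)^d)>0$ and set
\begin{equation}\label{eqS}
\nu=\max\{j\mid((\alpha+\beta)^j\cdot H^{d-j})>0\},\qquad s_i=(\alpha^i\cdot\beta^{\nu-i}\cdot H^{d-\nu})
\end{equation}
for $0\le i\le\nu$, with $s_{-1}=0$. If $\alpha+\beta$ is big, then $\nu=d$ and $H$ plays no role. If $X$ is projective we can take $H$ ample. Then $\alpha$ and $\beta$ are arbitrary nef classes and $\nu$ is the numerical dimension of $\alpha+\beta$.

\begin{Theorem}(Theorem \ref{Diskant}) Let $X$ be a complete variety over a field, with notation as in (\ref{eqS}). Suppose that $1\le p\le\nu$ and $s_{\nu-p}>0$. Then $r_p=r_p(\alpha;\beta)$ satisfies
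$$
r_p^p\ \le\ \frac{s_\nu}{s_{\nu-p}}\ \le\ \binom{\nu}{p}\int_0^{r_p}p\,t^{p-1}\Big(1-\frac{s_{\nu-p-1}}{s_{\nu-p}}\,t\Big)^{\nu-p}dt.
$$
When $p=1$, the same inequalities hold for $r(\alpha;\beta)$.
\end{Theorem}

The condition $s_{\nu-p}>0$ only excludes cases where $r_p$ is $0$ or $\infty$ (Remark \ref{RemDeg}). The resulting bounds for $r_p$ and $R_p$ are written out in Theorem \ref{Radii}. For $p=1$ and $\nu=d$ the theorem replaces $\mu$ in (\ref{eqOld}) by the number $s_{d-1}/s_{d-2}\le\mu$. That special case can also be obtained from the concavity properties used in \cite{BFJ}; the new method is needed for cycles.

In Section \ref{SecOpt} we show that these inequalities describe the whole range of $r_p$ when $s_0,\ldots,s_{d-p}$ and $s_d$ are given (Theorem \ref{Sharp}). For $p=1$ this list contains all of the $s_i$, so the bounds are optimal for Teissier's original problem. For $p\ge2$ we do not have a closed formula for the best bound that also uses $s_{d-p+1},\ldots,s_{d-1}$. We prove that it is independent of the field and equals the best bound for the ratio of the volumes of the projections of two convex bodies (Theorem \ref{Transfer}).

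\section{Preliminaries on cycles and pseudoeffective cones}\label{SecPre}
Throughout this section $X$ is a complete $d$-dimensional variety (an integral proper scheme) over a field $k$, with algebraic closure $\overline k$.

\subsection{Numerical classes}
As in \cite{C1}, $N^1(X)$ is the finite dimensional real vector space of numerical classes of Cartier divisors, and $\Psef(X)\subset N^1(X)$ is the closed cone generated by the effective ones. This is the cone used to define $r(\alpha;\beta)$.

Let $N_m(X)$ be the space of real $m$-cycles modulo numerical equivalence (Section 19.1 \cite{F1}). A class $z$ is determined by the numbers $\deg(P\cap z)$, where $P$ runs over the polynomials of weight $m$ in Chern classes of vector bundles, and these linear forms define the topology. A class is pseudoeffective if it is a limit of effective real cycles. We write $z\ge z'$ if $z-z'$ is pseudoeffective.

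For $\gamma_j\in N^1(X)$, the product $\gamma_1\cdots\gamma_p$ denotes its cap product with $[X]$ in $N_{d-p}(X)$. It is multilinear, and so continuous. Pseudoeffective classes in $N_m(X)$ have nonnegative degree against products of $m$ nef classes.

\subsection{Covers}
A {\it cover} of $X$ is a dominant $k$-morphism $f:Y\rightarrow X$ from a projective $d$-dimensional variety $Y$ over $\overline k$. Covers exist, by Chow's lemma applied to a reduced irreducible component of $X\times_k\overline k$.

\begin{Lemma}\label{Cover} Let $f:Y\rightarrow X$ be a $k$-morphism from a complete variety over $\overline k$.
\begin{enumerate}
\item[1)] There is a continuous linear map $f_*:N_m(Y)\rightarrow N_m(X)$ with $\deg(P\cap f_*z)=\deg(f^*P\cap z)$. It preserves pseudoeffectivity, and $f^*$ preserves nefness.
\item[2)] If $f$ is a cover, there is $c>0$ with $f_*(f^*\gamma_1\cdots f^*\gamma_p)=c\,\gamma_1\cdots\gamma_p$ for all $p$ and all $\gamma_j\in N^1(X)$.
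\item[3)] If $f$ is a cover and $f^*\gamma$ is big, then $\gamma\in\Psef(X)$.
\end{enumerate}
\end{Lemma}

\begin{proof} Given a subvariety $V\subset Y$, choose a finite extension $k'$ of $k$ over which $V$, $Y$ and $f$ have models $V'\subset Y'$ and $f':Y'\rightarrow X$. Put $f_*[V]=[k':k]^{-1}f'_*[V']$. The identity in 1) is the projection formula for $f'$. It shows that $f_*$ is well defined and continuous on numerical classes. Effective cycles go to effective cycles, and the case of curves shows that $f^*$ preserves nefness. Taking $V=Y$ gives $f_*[Y]=c[X]$ with $c>0$, and 2) follows.

Since the big cone of $Y$ is open, it is enough to prove 3) when $\gamma$ is the class of a line bundle $L$. Embed the torsion free sheaf $\mathcal F=f'_*\mathcal O_{Y'}$ in $k(X)^l$ for some $l$. The quotient of $\mathcal F$ by $\mathcal F\cap\mathcal O_X^l$ is supported in dimension less than $d$. Hence
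$$
h^0(Y',f'^*L^m)\le l\,h^0(X,L^m)+O(m^{d-1}),
$$
and some power of $L$ has a nonzero section.
\end{proof}

On a cover, nef classes are limits of ample $\QQ$-divisors. It follows that a product of nef classes, or of nef classes and one class of $\Psef(X)$, is pseudoeffective. Since $\alpha^p-t^p\beta^p=(\alpha-t\beta)\sum_i\alpha^i(t\beta)^{p-1-i}$, we get $r(\alpha;\beta)\le r_p(\alpha;\beta)$ for nef $\alpha,\beta$.

\subsection{Two results on divisors}
Let $\gamma,\delta$ be nef and let $\eta$ be a product of $d-n$ nef classes. The Khovanskii--Teissier inequality (Theorem 6.1 \cite{C1}) states that
\begin{equation}\label{eqKT}
(\gamma^i\cdot\delta^{n-i}\cdot\eta)^n\ge(\gamma^n\cdot\eta)^i(\delta^n\cdot\eta)^{n-i}\qquad(0\le i\le n).
\end{equation}
In particular, the numbers (\ref{eqS}) satisfy
\begin{equation}\label{eqLC}
s_j^{\,l-i}\ge s_i^{\,l-j}s_l^{\,j-i}\qquad(0\le i<j<l\le\nu).
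\end{equation}

We also use Fujita approximation (Theorem 5.1 \cite{C1}). If $D$ is a big $\QQ$-divisor on $X$ and $\epsilon>0$, there are a birational morphism $\pi:X'\rightarrow X$ with $X'$ projective and a nef $\QQ$-divisor $P$ on $X'$ such that $\pi^*D-P$ is an effective class and $(P^d)\ge\vol_X(D)-\epsilon$.

\section{Flags and degenerations}\label{SecFlag}
In this section $k$ is algebraically closed, $X$ is a projective variety of dimension $d$, and $d=p+q$ with $p,q\ge1$. Line bundles are written additively. The Lebesgue measure of a set $\Sigma$ is $|\Sigma|$, and $e_1,\ldots,e_p$ is the standard basis of $\ZZ^p$.

Let $B_1,\ldots,B_p$ be very ample, and write $a\cdot B=\sum a_jB_j$. By Bertini's theorem there are sections $\sigma_j$ of $B_j$ such that each scheme $Y_j=\{\sigma_1=\cdots=\sigma_j=0\}$ is a variety of dimension $d-j$. Put $Y_0=X$ and $Z=Y_p$, so that $[Z]=B_1\cdots B_p$. Let $R$ be the local ring of $X$ at the generic point of $Z$. The local equations $x_1,\ldots,x_p\in R$ of the $\sigma_j$ generate its maximal ideal. Thus $R$ is regular, with residue field $K=k(Z)$.

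We recall the valuation of the flag, as in \cite{LM}. Let $g$ be a nonzero section of a line bundle $L$. Divide $g$ by the highest possible power $\sigma_1^{a_1}$ and restrict to $Y_1$, which gives a nonzero section there. Divide this by the highest possible power $\sigma_2^{a_2}$, restrict to $Y_2$, and continue. We obtain a vector $v(g)=a=(a_1,\ldots,a_p)$ and a nonzero section of $L-a\cdot B$ on $Z$.

The map $v$ is additive on products, and $v(\sigma_j)=e_j$. Filtering $H^0(X,L)$ by the lexicographic order of $v$, the graded piece of index $a$ embeds in $H^0(Z,L-a\cdot B)$. So the set $S(L)$ of values of $v$ is finite, and
\begin{equation}\label{eqCount}
h^0(X,L)\le\sum_{a\in S(L)}h^0(Z,L-a\cdot B).
\end{equation}

Trivialize $L$ at the generic point of $Z$. Lifting the successive restrictions of $g$ to $R$ gives
\begin{equation}\label{eqLocal}
g=u\,x^a+\sum_{j=1}^ph_j\,x_1^{a_1}\cdots x_{j-1}^{a_{j-1}}x_j^{a_j+1},\qquad u\in R^\times,\ h_j\in R.
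\end{equation}
Indeed, a lift from $Y_j$ is ambiguous by an element of $(x_1,\ldots,x_j)$, and $x_1^{a_1}\cdots x_j^{a_j}$ times such an element can be absorbed in the sum.

\begin{Lemma}\label{Key} Suppose that $L$ is globally generated and that $S=S(L)$ contains $0,e_1,\ldots,e_p$. Then
$$
c_1(L)^p\cap[X]-p!\,|\conv(S)|\,[Z]
$$
is rationally equivalent to an effective cycle.
\end{Lemma}

\begin{proof} Choose nonzero sections $g_0,\ldots,g_M$ which generate $L$ and whose values $a^{(i)}=v(g_i)$ exhaust $S$. Choose positive integers $w_p,\ldots,w_1$, in this order, so that
\begin{equation}\label{eqW}
w_j>\sum_{l>j}w_la_l\qquad\mbox{for all }a\in S.
\end{equation}
Let $\tau$ be the coordinate on $\mathbb A^1$. Let $\mathcal X\subset X\times\mathbb A^1\times\PP^M$ be the closure of the graph of the morphism
$$
X\times(\mathbb A^1\setminus\{0\})\rightarrow\PP^M,\qquad(x,\tau)\mapsto\big[\tau^{-w\cdot a^{(i)}}g_i(x)\big]_{0\le i\le M}.
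$$
It is a variety of dimension $d+1$. Its fibers $\mathcal X_0$ and $\mathcal X_1$ over $\tau=0$ and $\tau=1$ are rationally equivalent $d$-cycles on $X\times\PP^M$. Let $h$ be the hyperplane class of $\PP^M$ and let ${\rm pr}$ be the projection to $X$. Since $\mathcal X_1$ is the graph of the morphism defined by the $g_i$, we have
\begin{equation}\label{eqSpec}
c_1(L)^p\cap[X]={\rm pr}_*(h^p\cap[\mathcal X_1])={\rm pr}_*(h^p\cap[\mathcal X_0]).
\end{equation}
As $h$ is basepoint free, every component of $\mathcal X_0$ contributes an effective class to the right side. We will find one component which contributes $p!\,|\conv(S)|\,[Z]$.

The localization of the polynomial ring $R[\tau,y_1,\ldots,y_p]$ at the prime $(x_1,\ldots,x_p,\tau)$ is regular of dimension $p+1$. Its maximal ideal is generated by $\tau$ and the $p$ elements $x_j-\tau^{w_j}y_j$. The quotient $O$ by these $p$ elements is therefore a discrete valuation ring, with uniformizer $\tau$ and residue field $K(y_1,\ldots,y_p)$.

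By (\ref{eqW}), each monomial in the sum in (\ref{eqLocal}) has $w$-weight greater than $w\cdot a$. So in $O$ we have
$$
g_i=\tau^{w\cdot a^{(i)}}G_i,\qquad G_i\equiv u_i\,y^{a^{(i)}}\bmod\tau,\qquad u_i\in K^\times.
$$
The homomorphism $R\rightarrow O$, the element $\tau$ and the units $G_i$ define a morphism ${\rm Spec}(O)\rightarrow X\times\mathbb A^1\times\PP^M$. The generic point maps into the graph, so the closed point maps to a point $\xi\in\mathcal X_0$.

The point $\xi$ lies over the generic point of $Z$ and has homogeneous coordinates $u_iy^{a^{(i)}}$. Since $0,e_1,\ldots,e_p\in S$, its residue field is $K(y_1,\ldots,y_p)$, of transcendence degree $q+p=d$ over $k$. The closure $\Gamma$ of $\xi$ is thus a component of $\mathcal X_0$.

The generic fiber of $\Gamma\rightarrow Z$ is the closure in $\PP^M_K$ of the image of $y\mapsto[u_iy^{a^{(i)}}]$. After rescaling the coordinates, this is the projective toric variety of $S$. The differences of elements of $S$ generate $\ZZ^p$, so its degree is $p!\,|\conv(S)|$ by Kushnirenko's theorem (see \cite{KK}). Now ${\rm pr}_*(h^p\cap[\Gamma])$ is a $q$-cycle class on the $q$-dimensional variety $Z$, and so it equals this degree times $[Z]$. The lemma follows from (\ref{eqSpec}).
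\end{proof}

Let $A$ be an ample line bundle. Put $\Pi_m=\frac1m\conv(S(mA))$, and let $\Sigma\subset\RR^p_{\ge0}$ be the closure of the union of the $\Pi_m$. We have $\Pi_m\subset\Pi_{m'}$ when $m$ divides $m'$. If $a\in S(mA)$, then $mA-a\cdot B$ has a nonzero section on $Z$, so that
$$
\sum_j a_j(B_j\cdot A^{q-1}\cdot Z)\le m(A^q\cdot Z).
$$
Hence $\Sigma$ is compact and convex, and $|\Pi_{m!}|\rightarrow|\Sigma|$.

\begin{Proposition}\label{PropSigma} The set $\Sigma$ has the following properties.
\begin{enumerate}
\item[1)] $A^p\ge p!\,|\Sigma|\,B_1\cdots B_p$. If $p=1$, then moreover $A-|\Sigma|B_1\in\Psef(X)$.
\item[2)] If $\psi$ is a continuous function on $\RR^p_{\ge0}$ with $\vol_Z(A-t\cdot B)\le\psi(t)$ for all rational $t$, then
$$
(A^d)\le\frac{d!}{q!}\int_\Sigma\psi(t)\,dt.
$$
\end{enumerate}
\end{Proposition}

\begin{proof} For large $m$, the bundles $mA$ and $mA-B_j$ are globally generated. They then have sections which do not vanish identically on $Z$, so $0,e_1,\ldots,e_p\in S(mA)$. Lemma \ref{Key} gives $A^p\ge p!\,|\Pi_m|\,[Z]$, and we pass to the limit. If $p=1$, then $\Sigma=[0,|\Sigma|]$, and $mA-aB_1$ has a nonzero section on $X$ for each $a\in S(mA)$. This proves 1).

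For 2), fix a positive integer $N$. Let $T_N$ be the finite set of $t\in\frac1N\ZZ_{\ge0}^p$ such that the cube $t+[0,\frac1N)^p$ meets $\Sigma$. Let $m$ be divisible by $N$. Each $a\in S(mA)$ lies in $mt+[0,\frac mN)^p$ for some $t\in T_N$. Since the $B_j$ have nonzero sections on $Z$, we have $h^0(Z,mA-a\cdot B)\le h^0(Z,m(A-t\cdot B))$. By (\ref{eqCount}),
$$
h^0(X,mA)\le\Big(\frac mN\Big)^p\sum_{t\in T_N}h^0(Z,m(A-t\cdot B)).
$$
Dividing by $m^d$ and letting $m\rightarrow\infty$, we obtain
$$
\frac{(A^d)}{d!}\le\frac{1}{q!\,N^p}\sum_{t\in T_N}\psi(t).
$$
The cubes cover the compact set $\Sigma$ and lie within distance $\sqrt p/N$ of it. So the right side tends to $\frac1{q!}\int_\Sigma\psi$ as $N\rightarrow\infty$.
\end{proof}

\section{Siu's inequality and volume}\label{SecVolume}

\begin{Theorem}\label{Siu} Suppose that $X$ is a complete $d$-dimensional variety over a field $k$, that $\alpha\in N^1(X)$ is nef, and that $z\in N_{d-p}(X)$ is movable, with $1\le p\le d$. Then
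\begin{equation}\label{eqSiu}
\binom dp(\alpha^{d-p}\cdot z)\,\alpha^p\ge(\alpha^d)\,z.
\end{equation}
The constant $\binom dp$ cannot be decreased.
\end{Theorem}

\begin{proof} For $p=d$ both sides have the same degree, so let $q=d-p\ge1$.

Suppose first that $X$ is projective, $k$ is algebraically closed, and $z=\beta_1\cdots\beta_p$ with the $\beta_j$ nef. The inequality is closed and is homogeneous in each class. We may therefore assume that $\alpha=A$ and $\beta_j=B_j$ are very ample. In 2) of Proposition \ref{PropSigma} we can take for $\psi$ the constant $(A^q\cdot Z)$. This gives $(A^d)\le\binom dp(A^q\cdot Z)\,p!\,|\Sigma|$, and (\ref{eqSiu}) follows from 1).

In general, (\ref{eqSiu}) is linear and closed in $z$. So we may take $z=\pi_*(\beta_1\cdots\beta_{p+e})$, with $\pi:W\rightarrow X$ surjective and $\dim W=d+e$. By Lemma \ref{Cover} we may replace $W$ by a cover of $W$, and then by approximation and scaling we may assume that the $\beta_j$ are very ample.

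General members of $|\beta_{p+1}|,\ldots,|\beta_{p+e}|$ cut out a $d$-dimensional variety $Y\subset W$. An ample divisor meets every positive dimensional fiber of $W\rightarrow X\times_k\overline k$, so $f:Y\rightarrow X$ is a cover. Also $z=f_*(\beta_1|_Y\cdots\beta_p|_Y)$. Apply the first case on $Y$ to $f^*\alpha$ and push forward. By Lemma \ref{Cover}, the result is $c$ times (\ref{eqSiu}).

Finally, let $h_1,h_2$ be the hyperplane classes of the factors of $\PP^p\times\PP^q$, and take $\alpha=h_1+h_2$ and $z=h_1^p$, as in \cite{JL}. Both sides of (\ref{eqSiu}) have degree $\binom dp$ against $h_2^q$, so the constant is optimal.
\end{proof}

The next estimate is what allows us to work with the numerical dimension in place of the dimension. We write $x_+=\max(x,0)$.

\begin{Lemma}\label{VolBound} Let $Z$ be a projective variety of dimension $q=n+e\ge1$, with $n,e\ge0$. Let $A,B$ be nef $\QQ$-divisors on $Z$, and let $\alpha,H$ be nef classes with $(\alpha^n\cdot H^e)>0$. Then for rational $t\ge0$,
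$$
\vol_Z(A-tB)\le\binom qe(A^e\cdot\alpha^n)\left(\frac{((A-tB)\cdot\alpha^{n-1}\cdot H^e)}{(\alpha^n\cdot H^e)}\right)_+^n,
$$
where the last factor is read as $1$ if $n=0$.
\end{Lemma}

\begin{proof} For $n=0$ this says that $\vol_Z(A-tB)\le(A^q)$, which holds because $B$ is pseudoeffective. So suppose that $n\ge1$ and that $A-tB$ is big.

Let $P$ be a Fujita approximation of $A-tB$ on a model $Z'$ of $Z$. We omit pullbacks from the notation. Apply Theorem \ref{Siu} on $Z'$ to the nef class $P$ and to $z=\alpha^n$, and intersect with $H^e$. We get
$$
(P^q)(\alpha^n\cdot H^e)\le\binom qe(P^e\cdot\alpha^n)(P^n\cdot H^e).
$$
Since $A-P$ is pseudoeffective, $(P^e\cdot\alpha^n)\le(A^e\cdot\alpha^n)$. By (\ref{eqKT}),
$$
(P^n\cdot H^e)(\alpha^n\cdot H^e)^{n-1}\le(P\cdot\alpha^{n-1}\cdot H^e)^n\le((A-tB)\cdot\alpha^{n-1}\cdot H^e)^n.
$$
Combine these three inequalities and let $(P^q)$ tend to $\vol_Z(A-tB)$.
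\end{proof}

\section{Inequalities}\label{SecIneq}
In this section $X$ is a complete $d$-dimensional variety over a field $k$, and $\alpha,\beta,H$, $\nu$ and the $s_i$ are as in (\ref{eqS}). By the maximality of $\nu$,
\begin{equation}\label{eqVan}
(\alpha^i\cdot\beta^j\cdot H^{d-i-j})=0\qquad\mbox{whenever }i+j>\nu.
\end{equation}

\begin{Theorem}\label{Diskant}(Diskant's inequality in codimension $p$) Suppose that $1\le p\le\nu$ and $s_{\nu-p}>0$. Then $r_p=r_p(\alpha;\beta)$ satisfies
\begin{equation}\label{eqMain}
r_p^p\le\frac{s_\nu}{s_{\nu-p}}\le\binom\nu p\int_0^{r_p}p\,t^{p-1}\Big(1-\frac{s_{\nu-p-1}}{s_{\nu-p}}\,t\Big)^{\nu-p}dt.
\end{equation}
If $p=1$, then (\ref{eqMain}) also holds with $r(\alpha;\beta)$ in place of $r_1$.
\end{Theorem}

\begin{proof} Put $n=\nu-p$, $e=d-\nu$ and $q=n+e=d-p$. The proof for $r(\alpha;\beta)$ is the same as that for $r_1$, with pseudoeffectivity taken in $N^1(X)$, apart from one point noted below.

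If $\alpha^p\ge t^p\beta^p$, then intersecting with $\alpha^n\cdot H^e$ gives $s_\nu\ge t^ps_n$. This is the first inequality. Together with $s_n^{p+1}\ge s_{n-1}^ps_\nu$, which comes from (\ref{eqLC}), it gives
\begin{equation}\label{eqPos}
s_{n-1}r_p\le s_n.
\end{equation}
So for the second inequality we may replace the expression in parentheses by its positive part, which makes the integral nondecreasing in its upper limit. If $q=0$, numerical classes of codimension $p$ are determined by their degrees and (\ref{eqMain}) consists of equalities. Assume that $q\ge1$.

Passing to a cover $f:Y\rightarrow X$ multiplies all intersection numbers by the same constant and does not increase $r_p$, by Lemma \ref{Cover}. Nor does it increase $r$. For if $f^*(\alpha-t\beta)$ is pseudoeffective, then $\alpha-t\beta+\epsilon(\alpha+\beta+H)$ has big pullback for all $\epsilon>0$, and 3) of that lemma applies. We may thus assume that $X$ is projective and $k$ is algebraically closed.

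Fix $u>r_p$. The pseudoeffective cone is closed, so $(\alpha,\beta)$ has an open neighborhood $U$ in $N^1(X)^2$ such that, for all $(A,B)\in U$, the class $A^p-u^pB^p$ is not pseudoeffective and $(\alpha^n\cdot H^e\cdot B^p)>0$. For $(A,B)\in U$ and $t\ge0$ define
$$
\phi(t)=\binom qe(A^e\cdot\alpha^n\cdot B^p)\left(\frac{((A-tB)\cdot\alpha^{n-1}\cdot H^e\cdot B^p)}{(\alpha^n\cdot H^e\cdot B^p)}\right)_+^n,
$$
with the same convention as before when $n=0$. We claim that every nef pair $(A,B)\in U$ satisfies
\begin{equation}\label{eqClaim}
(A^d)\le\binom dp\int_0^up\,t^{p-1}\phi(t)\,dt.
\end{equation}

Both sides are continuous in $(A,B)$, so we may assume that $A$ and $B$ are ample $\QQ$-divisors. Choose $m$ with $mA$ and $mB$ very ample. Apply Section \ref{SecFlag} to $mA$, with $B_1=\cdots=B_p=mB$. By 1) of Proposition \ref{PropSigma} we have $A^p\ge p!\,|\Sigma|\,B^p$, and so $p!\,|\Sigma|<u^p$ by the choice of $U$.

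Write $\|t\|=t_1+\cdots+t_p$. Since $[Z]=m^pB^p$, Lemma \ref{VolBound} shows that $\psi(t)=m^d\phi(\|t\|)$ satisfies the hypothesis of 2) of Proposition \ref{PropSigma}. Hence
$$
(A^d)\le\frac{d!}{q!}\int_\Sigma\phi(\|t\|)\,dt.
$$
The simplex $T=\{t\in\RR^p_{\ge0}\mid\|t\|\le u\}$ has volume $u^p/p!>|\Sigma|$. The function $\phi$ is nonnegative and nonincreasing, so $\phi(\|t\|)\ge\phi(u)\ge0$ on $T$ and $\phi(\|t\|)\le\phi(u)$ off $T$. Therefore
$$
\int_\Sigma\phi(\|t\|)\,dt\le\int_T\phi(\|t\|)\,dt=\frac1{p!}\int_0^up\,t^{p-1}\phi(t)\,dt,
$$
which proves (\ref{eqClaim}).

Now take $A=\alpha+\epsilon H$ and $B=\beta$, with $\epsilon>0$ small. By (\ref{eqVan}),
$$
(A^d)=\binom de\epsilon^es_\nu+O(\epsilon^{e+1}),\qquad(A^e\cdot\alpha^n\cdot\beta^p)=\epsilon^es_n.
$$
Thus, uniformly on $[0,u]$,
$$
\phi(t)=\binom qe\epsilon^es_n\Big(1-\frac{s_{n-1}}{s_n}\,t+O(\epsilon)\Big)_+^n.
$$
Divide (\ref{eqClaim}) by $\binom de\epsilon^es_n$, and let first $\epsilon\rightarrow0$ and then $u\rightarrow r_p$. Since $\binom dp\binom qe=\binom de\binom\nu p$, we obtain the second inequality.
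\end{proof}

\begin{Remark}\label{RemDeg} If $1\le p\le\nu$ and $0<r_p<\infty$, then $s_{\nu-p}>0$.
\end{Remark}

\begin{proof} Suppose that $s_i=0$ for all $i\le\nu-p$, and put $\omega=\alpha+\beta+\epsilon H$. By (\ref{eqVan}), $(\omega^{d-p}\cdot\beta^p)=O(\epsilon^{d-\nu+1})$, while $(\omega^d)$ has exact order $\epsilon^{d-\nu}$. Theorem \ref{Siu} gives $-\beta^p\ge0$ in the limit, so $r_p=\infty$, a contradiction.

Thus $s_i>0$ for some $i\le\nu-p$. We have $s_{j+p}\ge r_p^ps_j$ for all $j\le\nu-p$, so $s_l>0$ for some $l>\nu-p$. Now apply (\ref{eqLC}).
\end{proof}

To solve (\ref{eqMain}) for $r_p$, we use the incomplete beta function
$$
\Phi(x)=\binom\nu p\int_0^xp\,t^{p-1}(1-t)^{\nu-p}dt=\sum_{j=p}^\nu\binom\nu jx^j(1-x)^{\nu-j},
$$
which is an increasing bijection of $[0,1]$.

\begin{Theorem}\label{Radii} Suppose that all $s_i$ with $0\le i\le\nu$ are positive and that $1\le p<\nu$. Put $\lambda_i=s_i/s_{i-1}$. Then
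\begin{multline*}
\lambda_{\nu-p}\,\Phi^{-1}\Big(\frac{s_\nu}{s_{\nu-p}\lambda_{\nu-p}^p}\Big)\le r_p(\alpha;\beta)\le\Big(\frac{s_\nu}{s_{\nu-p}}\Big)^{\frac1p}\\
\le\Big(\frac{s_p}{s_0}\Big)^{\frac1p}\le R_p(\alpha;\beta)\le\frac{\lambda_{p+1}}{\Phi^{-1}(s_0\lambda_{p+1}^p/s_p)}.
\end{multline*}
For $p=1$ the same bounds hold for $r(\alpha;\beta)$ and $R(\alpha;\beta)$.
\end{Theorem}

\begin{proof} By (\ref{eqLC}), $\lambda_1\ge\cdots\ge\lambda_\nu$. This gives the middle inequality and shows that the arguments of $\Phi^{-1}$ lie in $(0,1]$. By (\ref{eqPos}), the right side of (\ref{eqMain}) is $\lambda_{\nu-p}^p\Phi(r_p/\lambda_{\nu-p})$, and the bounds for $r_p$ follow. Exchanging $\alpha$ and $\beta$ replaces $s_i$ by $s_{\nu-i}$ and yields the bounds for $R_p$.
\end{proof}

When $p=1$ we have $\Phi(x)=1-(1-x)^\nu$, which gives the following.

\begin{Corollary}\label{CorOne} If $\nu\ge2$ and $s_0,\ldots,s_\nu$ are positive, then
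$$
r(\alpha;\beta)\ge\frac{s_{\nu-1}}{s_{\nu-2}}\Big(1-\Big(1-\frac{s_{\nu-2}s_\nu}{s_{\nu-1}^2}\Big)^{\frac1\nu}\Big),\qquad
R(\alpha;\beta)\le\frac{s_2/s_1}{1-(1-s_0s_2/s_1^2)^{\frac1\nu}}.
$$
\end{Corollary}

For $\nu=d$, the bound (\ref{eqOld}) results from replacing $\lambda_{d-1}$ in the integrand of (\ref{eqMain}) by the geometric mean $\mu\ge\lambda_{d-1}$ of $\lambda_1,\ldots,\lambda_{d-1}$. So Corollary \ref{CorOne} contains the bounds of Theorem 6.11 \cite{C1}, and its bound for $r$ is strictly stronger unless $\lambda_1=\cdots=\lambda_{d-1}$. For example, if $d=3$ and $(s_0,s_1,s_2,s_3)=(1,M,M,M)$ with $M\ge1$, we obtain the exact value $r=1$, while the bound (\ref{eqOld}) tends to $\frac13$ as $M\rightarrow\infty$.

\section{Optimality}\label{SecOpt}
In this section $k$ is any field, $d=p+q$ with $p,q\ge1$, and $\Phi$ is formed with $\nu=d$. Let $\pi:\RR^d\rightarrow\RR^p$ be the projection to the first $p$ coordinates. Let $\MV$ be $d!$ times the mixed volume, with $K[i]$ standing for $i$ copies of $K$.

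We use the dictionary between polytopes and toric divisors (Chapters 3 and 5 \cite{F2}), which holds over every field. Given finitely many rational polytopes in $\RR^d$, there is a smooth projective toric variety over $k$ on which every nonnegative real Minkowski combination $K$ of them defines a nef class $\alpha_K$. The intersection numbers of these classes are given by $\MV$, and $\alpha_K-t\alpha_L$ is effective if $K\supset tL$.

We always include the unit cube $Q$ of $\ker\pi$ among the polytopes. Then $\MV(K[p],Q[q])=p!\,q!\,|\pi K|$ (Theorem 5.3.1 \cite{Sc}). Intersecting with $\alpha_Q^q$ shows that, for $L$ with nonempty interior,
\begin{equation}\label{eqProj}
r_p(\alpha_K;\alpha_L)^p\le\frac{|\pi K|}{|\pi L|}.
\end{equation}

\begin{Theorem}\label{Sharp} Let $s_0,\ldots,s_q,s_d$ and $\rho$ be positive real numbers such that $\rho$ and the ratios $\lambda_i=s_i/s_{i-1}$, $1\le i\le q$, are rational. The following are equivalent.
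\begin{enumerate}
\item[i)] There are nef and big classes $\alpha,\beta$ on a complete $d$-dimensional variety over $k$ with $(\alpha^i\cdot\beta^{d-i})=s_i$ for $i\in\{0,\ldots,q,d\}$ and $r_p(\alpha;\beta)=\rho$.
\item[ii)] $\lambda_1\ge\cdots\ge\lambda_q\ge\rho$ and $\rho^p\le s_d/s_q\le\lambda_q^p\,\Phi(\rho/\lambda_q)$.
\end{enumerate}
When ii) holds, the variety can be taken smooth, projective and toric, with $r(\alpha;\beta)=\rho$ as well.
\end{Theorem}

\begin{proof} That i) implies ii) follows from (\ref{eqLC}), (\ref{eqMain}) and (\ref{eqPos}). Assume ii). Scaling $\alpha$ and $\beta$ by the same factor does not change the radii, so we may take $s_0=1$.

For $c\in\RR^d_{\ge0}$ let $\Delta(c)=\conv(0,c_1e_1,\ldots,c_de_d)$, and let $L=\Delta(1,\ldots,1)$. By a formula of Shephard \cite{Sh}, $\MV(\Delta(c)[i],L[d-i])$ is the product of the $i$ largest $c_j$. Put $\lambda=\lambda_q$ and $x=\rho/\lambda$, and for $0\le b\le\lambda$ let
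$$
D(b)=\Delta(b,\ldots,b,\lambda_q,\ldots,\lambda_1),
$$
with $b$ repeated $p$ times. For $0\le\theta\le1$ define
$$
K_0=D(\rho),\qquad K_1=xD(\lambda)+(1-x)D(0),\qquad K_\theta=(1-\theta)K_0+\theta K_1.
$$

We have $D(0)\subset K_\theta\subset D(\lambda)$. By Shephard's formula and monotonicity, $\MV(K_\theta[i],L[d-i])=\lambda_1\cdots\lambda_i=s_i$ for $i\le q$. Also $K_\theta\supset\rho L$ and $\pi K_\theta=\rho\,\pi L$. So for $\alpha=\alpha_{K_\theta}$ and $\beta=\alpha_L$, inequality (\ref{eqProj}) gives
$$
\rho\le r(\alpha;\beta)\le r_p(\alpha;\beta)\le\rho.
$$

It remains to adjust $(\alpha^d)=d!\,|K_\theta|$. Clearly $d!\,|K_0|=s_q\rho^p$. A diagonal map of determinant $s_q\lambda^p$ takes $L$ to $D(\lambda)$ and $\Delta(0,\ldots,0,1,\ldots,1)$ to $D(0)$. By Shephard's formula again, $\MV(D(\lambda)[j],D(0)[d-j])$ equals $s_q\lambda^p$ for $j\ge p$ and vanishes for $j<p$. Thus
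$$
d!\,|K_1|=s_q\lambda^p\sum_{j=p}^d\binom djx^j(1-x)^{d-j}=s_q\lambda^p\,\Phi(x).
$$
By ii) and the intermediate value theorem, $d!\,|K_\theta|=s_d$ for some $\theta$.
\end{proof}

Rational data are dense in the region ii). So neither bound for $r_p$ in Theorem \ref{Radii} can be improved by a continuous function of $s_0,\ldots,s_{d-p},s_d$, and the symmetric statement holds for $R_p$. In particular Corollary \ref{CorOne} is optimal among continuous bounds in all of the $s_i$.

The bounds are also sharp when $\nu<d$. Pull the examples of dimension $\nu$ back to their product with $\PP^{d-\nu}$, and let $H$ be the hyperplane class. The $s_i$ are unchanged, $\alpha-\rho\beta$ is still effective, and intersecting with $\alpha_Q^{\nu-p}\cdot H^{d-\nu}$ gives $r_p\le\rho$.

Our last theorem identifies the best lower bound in terms of all of the $s_i$, for every $p$.

\begin{Theorem}\label{Transfer} Let $F:\RR_{>0}^{d+1}\rightarrow\RR_{\ge0}$ be continuous. The following are equivalent.
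\begin{enumerate}
\item[i)] $r_p(\alpha;\beta)\ge F(s_0,\ldots,s_d)$ for all nef and big classes $\alpha,\beta$ on all complete $d$-dimensional varieties over $k$, where $s_i=(\alpha^i\cdot\beta^{d-i})$.
\item[ii)] $|\pi K|/|\pi L|\ge F(s_0,\ldots,s_d)^p$ for all convex bodies $K,L\subset\RR^d$ with nonempty interior, where $s_i=\MV(K[i],L[d-i])$.
\end{enumerate}
\end{Theorem}

\begin{proof} If i) holds, then ii) holds for rational polytopes by (\ref{eqProj}), and in general by continuity.

Assume ii). Pull $\alpha$ and $\beta$ back to a cover and multiply them by $c^{-1/d}$, with $c$ as in Lemma \ref{Cover}. This preserves the $s_i$ and does not increase $r_p$. The condition $\alpha^p\ge F(s_0,\ldots,s_d)^p\beta^p$ is closed. So we may assume that $X$ is projective over $\overline k$, and that $\alpha=A/m$ and $\beta=B/m$ with $A$ and $B$ very ample.

Take the flag of Section \ref{SecFlag} with all $B_j=B$, continue it by members of $|B|$ down to an integral curve, and end with a smooth point of that curve. Every member of the flag is regular at this point, since each is a Cartier divisor on the preceding one. Let $K'$ and $L'$ be the Okounkov bodies of $A$ and $B$ for this flag.

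By a theorem of Wilms (Theorem 1.2 \cite{W}), for a flag cut out by divisors in $|B|$ the Okounkov body of $aA+bB$ is $aK'+bL'$ for all positive integers $a,b$. Its volume is $((aA+bB)^d)/d!$ by Theorem A \cite{LM}. Comparing coefficients, we find that $K=K'/m$ and $L=L'/m$ satisfy $\MV(K[i],L[d-i])=s_i$ for all $i$.

The first $p$ components of the valuation of the full flag form the valuation $v$. Hence $\pi K'=\Sigma$, and $\pi L'$ contains $0,e_1,\ldots,e_p$, so that $|\pi L'|\ge1/p!$. By Proposition \ref{PropSigma},
$$
r_p(\alpha;\beta)^p\ge p!\,|\Sigma|\ge\frac{|\pi K|}{|\pi L|}\ge F(s_0,\ldots,s_d)^p.\qedhere
$$
\end{proof}

\begin{Remark} For $p\ge2$, the numbers $s_{d-p+1},\ldots,s_{d-1}$ can carry more information. If $d=3$ and $(s_0,s_1,s_2,s_3)=(1,M,M,M)$, then $r_2\ge r=1$, while the lower bound of Theorem \ref{Radii} for $p=2$ tends to $1/\sqrt3$ as $M\rightarrow\infty$. We have not solved the extremal problem ii) of Theorem \ref{Transfer} in closed form for $p\ge2$.
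\end{Remark}

\begin{thebibliography}{99}
\bibitem{A} D. Anderson, Okounkov bodies and toric degenerations, Math. Ann. 356 (2013), 1183--1202.
\bibitem{BFJ} S. Boucksom, C. Favre and M. Jonsson, Differentiability of volumes of divisors and a problem of Teissier, J. Algebraic Geom. 18 (2009), 279--308.
\bibitem{C1} S. D. Cutkosky, Teissier's problem on inequalities of nef divisors over an arbitrary field, arXiv:1304.1218.
\bibitem{C2} S. D. Cutkosky, The Minkowski equality of big divisors, arXiv:2107.05091.
\bibitem{Da} N.-B. Dang, Degrees of iterates of rational maps on normal projective varieties, Proc. Lond. Math. Soc. 121 (2020), 1268--1310; arXiv:1701.07760.
\bibitem{DF} N.-B. Dang and C. Favre, Intersection theory of nef b-divisor classes, arXiv:2007.04549.
\bibitem{DELV} O. Debarre, L. Ein, R. Lazarsfeld and C. Voisin, Pseudoeffective and nef classes on abelian varieties, Compos. Math. 147 (2011), 1793--1818.
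\bibitem{DP} J.-P. Demailly and M. P\u aun, Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold, Ann. of Math. 159 (2004), 1247--1274.
\bibitem{F1} W. Fulton, Intersection Theory, second edition, Springer, 1998.
\bibitem{F2} W. Fulton, Introduction to Toric Varieties, Princeton University Press, 1993.
\bibitem{Hu} J. Hu, On the kernels of Lefschetz operators, arXiv:2610.12091.
\bibitem{HX} J. Hu and J. Xiao, Numerical characterization of the hard Lefschetz classes of dimension two, I, arXiv:2309.05008.
\bibitem{JL} C. Jiang and Z. Li, Algebraic reverse Khovanskii--Teissier inequality via Okounkov bodies, arXiv:2112.02847.
\bibitem{KK} K. Kaveh and A. G. Khovanskii, Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory, Ann. of Math. 176 (2012), 925--978.
\bibitem{LM} R. Lazarsfeld and M. Musta\c t\u a, Convex bodies associated to linear series, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 783--835.
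\bibitem{P} D. Popovici, Sufficient bigness criterion for differences of two nef classes, Math. Ann. 364 (2016), 649--655.
\bibitem{Sc} R. Schneider, Convex Bodies: The Brunn--Minkowski Theory, second edition, Cambridge University Press, 2014.
\bibitem{Sh} G. C. Shephard, Inequalities between mixed volumes of convex sets, Mathematika 7 (1960), 125--138.
\bibitem{T} B. Teissier, Bonnesen-type inequalities in algebraic geometry, I, in Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton University Press, 1982, 85--105.
\bibitem{W} R. Wilms, On the additivity of Newton--Okounkov bodies, arXiv:2207.09229.
\bibitem{X} J. Xiao, Weak transcendental holomorphic Morse inequalities on compact K\"ahler manifolds, Ann. Inst. Fourier 65 (2015), 1367--1379.
\end{thebibliography}

\end{document}
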